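\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}
\newcommand{\kk}{\mathfrak{k}}

\begin{document}
\title{Positive Shifts of Weyl Characters and Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33D52, 05E05, 17B37}
\keywords{Macdonald polynomials, shift operators, Schur positivity, Haglund's conjecture, quasi $K$-matrix}

\begin{abstract}
For every reduced root system, we prove that each Weyl character is a non-negative combination of the Macdonald polynomials with $t=q^{1/2}$. The coefficients are weighted squared lengths of projections of the quasi $K$-matrix. In type $A$ we deduce that the Macdonald polynomials with $t=q^2$, which arise from Schur polynomials by one forward shift, are Schur positive for all straight and skew shapes and all real $q>0$. This establishes the first non-trivial case, $k=2$, of Haglund's conjecture for all partitions, in the weaker form in which positivity refers to the values of the Schur coefficients and not to their expansions in $q$.
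\end{abstract}

\maketitle

\section{Introduction}
The forward shift operator of Askey and Wilson \cite{AW85} multiplies each of the four parameters of their polynomials by $q^{1/2}$. On the continuous $q$-ultraspherical subfamily, which consists of the Macdonald polynomials of type $A_1$, it replaces $t$ by $qt$. Opdam \cite{Op89} and Cherednik \cite{Ch95} constructed such operators for all root systems. More recently, Van Horssen and Schl\"osser \cite{vHS24} classified the Askey--Wilson shift operators and found non-symmetric ones. The main use of these operators has been to carry formulas from special parameters, such as $t=q$, where the polynomials are Weyl characters, to the parameters $t=q^k$.

Norms and special values can be carried along in this way. Much less is known about the positivity properties of characters. In rank one, Rogers' connection formula \cite[\S7.6]{GR04} shows that the polynomials for a given $k$ are non-negative combinations of those for any smaller $k>0$. In higher rank, the expansion into monomials, which corresponds to lowering $k$ to $0$, is still positive \cite{RY11}, and so is its continuous analogue \cite{MS26}. Between two positive parameters, however, positivity can fail, as R\"osler and Voit showed for Bessel functions of type $B$ \cite{RV21}.

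In type $A$ with $0<q,t<1$, the polynomials $P_\mu(q,t)$ can only all be Schur positive if $t=q^k$ for a positive integer $k$ (see Remark~\ref{rem:sharp}). These are exactly the parameters reached from the Schur polynomials by forward shifts. Haglund conjectured that positivity does hold there. In terms of the integral forms $J_\mu$ and the Hall inner product, his conjecture reads
\begin{equation}\label{eq:haglund}
 \frac{\langle J_\mu(q,q^k),s_\nu\rangle}{(1-q)^{|\mu|}}\in\mathbb{N}_0[q].
\end{equation}
The case $k=1$ is trivial. Yoo proved \eqref{eq:haglund} for certain families of shapes \cite{Yo12,Yo15}, and Bhattacharya proved it for pairs with Kostka number one \cite{Bh22}. The Jack limit is studied in \cite{AHW21}. We know of no $k\ge2$ for which the left-hand side of \eqref{eq:haglund} has been shown in the literature to be non-negative for all shapes and all $q>0$.

We prove this for $k=2$, skew shapes included (Theorem~\ref{thm:schur}). It is deduced from a statement that holds for every reduced root system: \emph{the Weyl characters are non-negative combinations of the Macdonald polynomials with $k=\frac12$} (Theorem~\ref{thm:main}).

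The word \emph{positive} is used throughout for coefficients that take non-negative values at the real parameters under consideration. We do not prove the coefficientwise statement \eqref{eq:haglund}, and we do not treat $k\ge3$. In these two respects the article falls short of Haglund's conjecture.

Section~\ref{sec:setup} fixes notation and states the two results on which we rely. One is the theorem of Noumi \cite{No96} and Letzter \cite{Le04} that identifies quantum zonal spherical functions with Macdonald polynomials. The other is the existence of the quasi $K$-matrix, due to Bao and Wang \cite{BW18} and to Balagovi\'c and Kolb \cite{BK19}. In Section~\ref{sec:invariant} we study an operator $H$, a variant of the universal $K$-matrix, that acts on invariant vectors with positive eigenvalues.

In Section~\ref{sec:connection} we write a Weyl character as the pairing of two invariant tensors $\Omega$ and $\Omega'$. The idea of building invariant tensors from $K$-matrices goes back to \cite{No96}. For $q=1$ the two tensors coincide, and positivity is a classical fact about symmetric spaces. For $q\ne1$ they are triangular in opposite directions, so that their pairing has no evident sign. The main step is to show that $H\Omega'$ is a positive multiple of $\Omega$. Section~\ref{sec:schur} treats type $A$, Section~\ref{sec:limit} takes the limit $q\to1$, and Appendix~\ref{sec:rank-one} checks the main formula in rank one.

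\section{Setup}\label{sec:setup}
Let $R$ be a reduced irreducible root system with simple roots $\alpha_i$, Weyl group $W$ and longest element $w_0$. Write $\Lambda$ for the weight lattice, $\Lambda_+$ for the set of dominant weights, $Q_+$ for the $\mathbb{N}_0$-span of the $\alpha_i$, and $\rho$ for half the sum of the positive roots. We write $\xi\ge\xi'$ if $\xi-\xi'\in Q_+$. The inner product is normalised so that short roots satisfy $(\alpha,\alpha)=2$. Let $m_\lambda$ and $\chi_\lambda$ be the orbit sum and the Weyl character of $\lambda\in\Lambda_+$.

\begin{definition}
For $0<q<1$ and $k>0$, put $q_\alpha:=q^{(\alpha,\alpha)/2}$ and
\[
 \nabla_k:=\prod_{\alpha\in R}\frac{(e^\alpha;q_\alpha)_\infty}{(q_\alpha^ke^\alpha;q_\alpha)_\infty}.
\]
The \emph{Macdonald polynomial} $P_{\lambda,k}$ is the unique element of $m_\lambda+\sum_{\mu<\lambda}\mathbb{R}m_\mu$ such that $\ct(P_{\lambda,k}\overline{m_\mu}\nabla_k)=0$ for all dominant $\mu<\lambda$. Here $\ct$ is the constant term and $\overline{e^\eta}=e^{-\eta}$.
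\end{definition}

This is the family attached to the pair $(R,R)$ in \cite{Mac00}. It depends continuously on $q$, and $P_{\lambda,1}=\chi_\lambda$.

\begin{notation}
For $f=\sum_\eta f_\eta e^\eta$ we write $f^{[2]}:=\sum_\eta f_\eta e^{2\eta}$. We put
\[
 v:=q^{1/4},\qquad v_i:=v^{(\alpha_i,\alpha_i)/2}.
\]
Whenever quantum groups occur, $v$ is assumed to be transcendental, so that statements over $\mathbb{Q}(v)$ can be specialised. The other values of $q$ will be reached by continuity.
\end{notation}

Let $U$ be the real quantised enveloping algebra of $R$ with parameter $v$ and the usual generators $E_i,F_i,K_i^{\pm1}$, so that
\[
 K_iE_jK_i^{-1}=v^{(\alpha_i,\alpha_j)}E_j,\qquad
 [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{v_i-v_i^{-1}}.
\]
We use the coproduct
\[
 \Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\quad
 \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\quad
 \Delta(K_i)=K_i\otimes K_i.
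\]
The subalgebra generated by the $E_i$ is $U^+=\bigoplus_{\beta\in Q_+}U^+_\beta$.

\begin{definition}
Let $M=\bigoplus_\eta M[\eta]$ be a finite-dimensional $U$-module of type $1$. Let $L_i$, $D$ and $\Gamma$ be the operators that act on the weight space $M[\eta]$ by the scalars
\[
 v^{(\alpha_i,\eta)/2},\qquad v^{(\rho,\eta)},\qquad v^{(\eta,\eta)/2},
\]
respectively. Put
\[
 e_i:=E_iL_i^{-1},\qquad f_i:=L_iF_i,\qquad b_i:=e_i-f_i.
\]
A vector is \emph{invariant} if it is annihilated by all $b_i$. The space of invariant vectors is denoted by $M^\kk$.
\end{definition}

We have $L_i^2=K_i$. Conjugation by either $L_i$ or $D$ multiplies $e_i$ by $v_i$ and $f_i$ by $v_i^{-1}$. Hence
\begin{equation}\label{eq:D}
 Db_iD^{-1}=L_ib_iL_i^{-1}.
\end{equation}
On a tensor product, each $x\in\{e_i,f_i,b_i\}$ acts as
\begin{equation}\label{eq:coproduct}
 x\otimes L_i^{-1}+L_i\otimes x.
\end{equation}

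The irreducible module $V_\nu$ of highest weight $\nu$ has a positive definite inner product for which the weight spaces are orthogonal and $e_i^*=f_i$ \cite[\S10.1]{CP94}. By \eqref{eq:coproduct}, tensor products inherit these properties. From now on, every module carries such an inner product. In particular $b_i^*=-b_i$.

\begin{definition}
For $m,m'\in M$ with weight components $m[\eta],m'[\eta]$, define
\[
 [m,m']:=\sum_\eta\langle m[\eta],m'[\eta]\rangle\, e^\eta.
\]
\end{definition}

\begin{theorem}[Noumi, Letzter]\label{thm:zonal}
The space $V_\mu^\kk$ is one-dimensional if $\mu\in2\Lambda_+$, and zero otherwise. For $\lambda\in\Lambda_+$ it contains a vector $z_\lambda\in V_{2\lambda}^\kk$ with
\[
 [z_\lambda,z_\lambda]=P_{\lambda,1/2}^{[2]}.
\]
In particular, the highest weight component of $z_\lambda$ has length $1$.
\end{theorem}
\begin{proof}
This is the case of the split symmetric pair in \cite{Le04} (see Theorem~8.2 there), and type $A$ is in \cite{No96}. We only need to compare normalisations.

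In \cite{Le04}, spherical functions are matrix coefficients between a vector and a covector, each annihilated by elements of the form $F_iK_i+d_iE_i$ with $d_i\ne0$. Our vector $z_\lambda$ and covector $\langle z_\lambda,\cdot\rangle$ are of this kind, because
\[
 L_ib_i=v_iE_i-v_i^{-2}F_iK_i,\qquad b_iL_i=E_i-v_i^{-1}F_iK_i.
\]
Changing the $d_i$ amounts to conjugating by an element of the complex torus. So, up to scalars, the functions $[z_\lambda,z_\lambda]$ are the translates of the $P^{[2]}_{\lambda,1/2}$ by a single torus element $s$.

Next, $[z_\lambda,z_\lambda]$ is $W$-invariant. Indeed, fix $i$ and split $V_{2\lambda}$ into orthogonal $\alpha_i$-strings. Each string has an orthonormal weight basis $u_0,\dots,u_n$ with
\[
 f_iu_{j-1}=a_ju_j,\qquad e_iu_j=a_ju_{j-1},\qquad a_j=a_{n+1-j}>0.
\]
The reversal $u_j\mapsto u_{n-j}$ anticommutes with $b_i$, whose kernel on the string has dimension at most one. It therefore fixes the component of $z_\lambda$ in the string up to sign. This gives invariance under the $i$-th simple reflection.

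Taking for $\lambda$ the fundamental weights, we conclude that $e^{2\alpha_i}(s)=1$ for all $i$. Translation by $s$ therefore only rescales each $P^{[2]}_{\lambda,1/2}$. Finally, the coefficients of $[z_\lambda,z_\lambda]$ are non-negative, so the remaining scalar is positive and can be absorbed into $z_\lambda$.
\end{proof}

The second result is the split case of \cite[Theorem~6.10]{BK19}; see also \cite{BW18}.

\begin{theorem}[Bao--Wang, Balagovi\'c--Kolb]\label{thm:quasiK}
There is a formal sum $\Upsilon=\sum_{\beta\in Q_+}\Upsilon_\beta$ with $\Upsilon_0=1$ and $\Upsilon_\beta\in U^+_\beta$ such that, for all $i$,
\[
 \bigl(F_i-v_i^{-1}E_iK_i^{-1}\bigr)\Upsilon=\Upsilon\bigl(F_i-v_iE_iK_i\bigr).
\]
\end{theorem}

The \emph{quasi $K$-matrix} $\Upsilon$ acts on every module as a unipotent operator, and it commutes with module homomorphisms.

\section{Invariant Vectors}\label{sec:invariant}
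\subsection{General Facts}

\begin{lemma}\label{lem:cyclic}
Let $V$ be irreducible and let $u\in V$ be a lowest weight vector.
\begin{enumerate}
\item $V$ is spanned by $u$ and its images under products of the operators $b_iL_i$.
\item A non-zero invariant vector of $V$ is not orthogonal to $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we use induction on the height of a weight above the lowest one. Every weight space other than $\mathbb{R}u$ is spanned by vectors $e_iy$, where $y$ is a weight vector of smaller height. We have $e_iy=c\,b_iL_iy+f_iy$ for a scalar $c$. Both $y$ and $f_iy$ are covered by the induction hypothesis.

For (2), note that an invariant vector is orthogonal to the image of each $b_i$, since $b_i^*=-b_i$. If it is also orthogonal to $u$, then it vanishes by (1).
\end{proof}

\begin{notation}\label{not:pi}
For a module $M$ and $\lambda\in\Lambda_+$, let $M_\lambda$ be the space of vectors of weight $2\lambda$ that are annihilated by all $E_i$. Let $\pi_\lambda:M\to M_\lambda$ be the orthogonal projection. We identify the isotypic component of $M$ of type $2\lambda$ isometrically with $V_{2\lambda}\otimes M_\lambda$, in such a way that $y\in M_\lambda$ corresponds to $z_\lambda[2\lambda]\otimes y$.
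\end{notation}

\begin{lemma}\label{lem:expansion}
For $m,m'\in M^\kk$ we have
\[
 m=\sum_\lambda z_\lambda\otimes\pi_\lambda m,\qquad
 [m,m']=\sum_\lambda\langle\pi_\lambda m,\pi_\lambda m'\rangle\,P^{[2]}_{\lambda,1/2}.
\]
\end{lemma}
\begin{proof}
The isotypic projections commute with the $b_i$. So Theorem~\ref{thm:zonal} gives $m=\sum_\lambda z_\lambda\otimes y_\lambda$ with $y_\lambda\in M_\lambda$, and applying $\pi_\lambda$ shows that $y_\lambda=\pi_\lambda m$. The isotypic components are mutually orthogonal and graded by weights. The second formula therefore follows from the first and from Theorem~\ref{thm:zonal}.
\end{proof}

\subsection{A Positive Operator}

\begin{definition}
On every module define
\[
 A:=\Upsilon\Gamma,\qquad H:=AD^{-1}.
\]
For $\lambda\in\Lambda_+$ put $\theta_\lambda:=v^{2(\lambda,\lambda+\rho)}>0$.
\end{definition}

\begin{lemma}\label{lem:A}
For all $i$ we have
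\begin{equation}\label{eq:intertwine}
 A\,b_iL_i=L_i^{-1}b_i\,A.
\end{equation}
\end{lemma}
\begin{proof}
Since $\frac12(\eta\pm\alpha_i,\eta\pm\alpha_i)-\frac12(\eta,\eta)=\pm(\alpha_i,\eta)+\frac12(\alpha_i,\alpha_i)$, we have
\[
 \Gamma e_i\Gamma^{-1}=v_ie_iL_i^2,\qquad \Gamma f_i\Gamma^{-1}=v_if_iL_i^{-2}.
\]
Substituting the definitions of $e_i$ and $f_i$ gives
\[
 \Gamma\,b_iL_i\,\Gamma^{-1}=v_iE_iK_i-F_i,\qquad
 L_i^{-1}b_i=v_i^{-1}E_iK_i^{-1}-F_i.
\]
The claim is now Theorem~\ref{thm:quasiK}.
\end{proof}

\begin{proposition}\label{prop:H}
The operator $H$ preserves $M^\kk$. For $m\in M^\kk$ and $\lambda\in\Lambda_+$ we have
\[
 \pi_\lambda Hm=\theta_\lambda\,\pi_\lambda m.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:D} we have $b_iL_i=D^{-1}L_ib_iD$. So \eqref{eq:intertwine} can be rewritten as
\[
 H\,L_ib_i=L_i^{-1}b_i\,H,
\]
which proves the first claim.

In particular, $Hz_\lambda$ is a multiple of $z_\lambda$. The component of $z_\lambda$ of lowest weight $2w_0\lambda$ is non-zero by Lemma~\ref{lem:cyclic}(2). Since $\Upsilon-1$ raises weights, $H$ multiplies this component by
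\[
 v^{2(\lambda,\lambda)-2(\rho,w_0\lambda)}=\theta_\lambda.
\]
Hence $Hz_\lambda=\theta_\lambda z_\lambda$. As $H$ commutes with module homomorphisms, the second claim follows from Lemma~\ref{lem:expansion}.
\end{proof}

\section{Connection Coefficients}\label{sec:connection}
\subsection{Two Invariant Tensors}
Fix $\nu\in\Lambda_+$ and write $V:=V_\nu$.

\begin{notation}
We identify $V\otimes V$ with $\End(V)$ by letting $y\otimes y'$ correspond to $\langle y',\cdot\rangle\,y$. Then an operator $x\otimes x'$ acts by
\[
 X\mapsto x\,X\,(x')^*,
\]
and the inner product becomes $\tr(X^*Y)$. The block $X_{\xi,\xi'}:V[\xi']\to V[\xi]$ of $X$ has weight $\xi+\xi'$.
\end{notation}

\begin{lemma}\label{lem:tensors}
An element $X\in\End(V)$ is invariant if and only if
\begin{equation}\label{eq:invariant}
 X\,b_iL_i=L_i^{-1}b_i\,X\quad\text{for all }i.
\end{equation}
An invariant $X$ is determined by its value on a lowest weight vector of $V$.
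\end{lemma}
\begin{proof}
By \eqref{eq:coproduct} and $b_i^*=-b_i$, the element $b_i$ maps $X$ to $b_iXL_i^{-1}-L_iXb_i$. This vanishes exactly when \eqref{eq:invariant} holds for that $i$. The second claim follows from \eqref{eq:invariant} and Lemma~\ref{lem:cyclic}(1).
\end{proof}

\begin{definition}
Define $\Omega,\Omega'\in\End(V)=V\otimes V$ by
\[
 \Omega:=A|_V,\qquad \Omega':=D^{-1}(\Omega^{-1})^*D,
\]
where the products are compositions of operators on $V$.
\end{definition}

\begin{proposition}\label{prop:character}
Both $\Omega$ and $\Omega'$ are invariant, and
\[
 [\Omega,\Omega']=\chi_\nu^{[2]}.
\]
\end{proposition}
\begin{proof}
The tensor $\Omega$ is invariant by Lemmas~\ref{lem:A} and \ref{lem:tensors}. From \eqref{eq:intertwine} we also have $\Omega^{-1}L_i^{-1}b_i=b_iL_i\Omega^{-1}$. Taking adjoints gives
\[
 b_iL_i^{-1}(\Omega^{-1})^*=(\Omega^{-1})^*L_ib_i.
\]
By \eqref{eq:D} we have $b_iL_i^{-1}=D(L_i^{-1}b_i)D^{-1}$ and $L_ib_i=D(b_iL_i)D^{-1}$. Substituting these shows that $\Omega'$ satisfies \eqref{eq:invariant}.

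By construction, $\Omega_{\xi,\xi'}=0$ unless $\xi\ge\xi'$, and $\Omega'_{\xi,\xi'}=0$ unless $\xi\le\xi'$. The diagonal blocks are the scalars
\begin{equation}\label{eq:diagonal}
 \Omega_{\xi,\xi}=v^{(\xi,\xi)/2},\qquad \Omega'_{\xi,\xi}=v^{-(\xi,\xi)/2}.
\end{equation}
So only diagonal blocks contribute to the pairing, and
\[
 [\Omega,\Omega']=\sum_\xi\tr\bigl(\Omega_{\xi,\xi}^*\Omega'_{\xi,\xi}\bigr)e^{2\xi}
 =\sum_\xi\dim V[\xi]\,e^{2\xi}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:key}
In the module $V\otimes V$ we have
\[
 H\Omega'=v^{-(\nu,\nu)}\theta_\nu\,\Omega.
\]
\end{proposition}
\begin{proof}
Both sides are invariant by Propositions~\ref{prop:H} and \ref{prop:character}. By Lemma~\ref{lem:tensors}, it is enough to compare them, as endomorphisms of $V$, on a lowest weight vector $u\in V[w_0\nu]$.

Let $X\in\End(V)$ be the result of applying the operator $\Gamma D^{-1}$ of the module $V\otimes V$ to $\Omega'$. Then $H\Omega'$ is obtained from $X$ by the action of $\Delta(\Upsilon)$. The operator $\Gamma D^{-1}$ multiplies each block by a scalar. On the block $(w_0\nu,w_0\nu)$, which has weight $2w_0\nu$, this scalar is $\theta_\nu$. By triangularity and \eqref{eq:diagonal} we have $\Omega'u=v^{-(\nu,\nu)/2}u$. Therefore
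\[
 Xu=v^{-(\nu,\nu)/2}\theta_\nu\,u.
\]

Since $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$, we can write
\[
 \Delta(\Upsilon_\beta)=\Upsilon_\beta\otimes1+\sum_j x_j\otimes x_j',
\]
where every $x_j'$ strictly raises weights. The term $x_j\otimes x_j'$ sends $X$ to $x_jX(x_j')^*$. This endomorphism annihilates $u$, because $(x_j')^*$ strictly lowers weights. Consequently
\[
 (H\Omega')u=\Upsilon Xu=v^{-(\nu,\nu)/2}\theta_\nu\,\Upsilon u.
\]
On the other hand, $\Omega u=\Upsilon\Gamma u=v^{(\nu,\nu)/2}\Upsilon u$, and the claim follows.
\end{proof}

\subsection{Positivity}

\begin{theorem}\label{thm:main}
Let $R$ be a reduced irreducible root system, let $0<q<1$ and let $\nu\in\Lambda_+$. Then
\[
 \chi_\nu=\sum_{\lambda\in\Lambda_+}c_{\nu\lambda}(q)\,P_{\lambda,1/2}
 \qquad\text{with all }c_{\nu\lambda}(q)\ge0.
\]
For transcendental $v=q^{1/4}$ the coefficients are
\begin{equation}\label{eq:formula}
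 c_{\nu\lambda}(q)=v^{-(\nu,\nu)}\,\frac{\theta_\nu}{\theta_\lambda}\,\|\pi_\lambda\Omega\|^2 .
\end{equation}
\end{theorem}
\begin{proof}
Let $v$ be transcendental. Applying $\pi_\lambda$ to Proposition~\ref{prop:key} and using Proposition~\ref{prop:H}, we find
\[
 \theta_\lambda\,\pi_\lambda\Omega'=v^{-(\nu,\nu)}\theta_\nu\,\pi_\lambda\Omega.
\]
Proposition~\ref{prop:character} and Lemma~\ref{lem:expansion} then give
\[
 \chi_\nu^{[2]}=\sum_\lambda\langle\pi_\lambda\Omega,\pi_\lambda\Omega'\rangle P^{[2]}_{\lambda,1/2}
 =\sum_\lambda v^{-(\nu,\nu)}\frac{\theta_\nu}{\theta_\lambda}\|\pi_\lambda\Omega\|^2P^{[2]}_{\lambda,1/2},
\]
which is \eqref{eq:formula}.

For general $q$, the $c_{\nu\lambda}(q)$ are obtained by inverting a finite unitriangular matrix whose entries are continuous in $q$. So they are continuous. They are non-negative on a dense subset of $(0,1)$, and hence on all of it.
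\end{proof}

\begin{corollary}\label{cor:product}
For $0<q<1$ and $\nu,\kappa\in\Lambda_+$, the product $\chi_\nu P_{\kappa,1/2}$ is a non-negative combination of the $P_{\lambda,1/2}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, it is enough to treat the products $P_{\mu,1/2}P_{\kappa,1/2}$, and by continuity we may assume that $v$ is transcendental. For these products we use the standard argument for spherical functions. The vector $m:=z_\mu\otimes z_\kappa$ is invariant by \eqref{eq:coproduct}, and $[m,m]=[z_\mu,z_\mu][z_\kappa,z_\kappa]$. Lemma~\ref{lem:expansion} thus gives
\[
 P_{\mu,1/2}P_{\kappa,1/2}=\sum_\lambda\|\pi_\lambda m\|^2P_{\lambda,1/2}.\qedhere
\]
\end{proof}

\section{Schur Positivity}\label{sec:schur}
In this section $\kappa,\mu,\nu$ are partitions and a prime denotes conjugation. We write $P_\mu(x;q,t)$ for the Macdonald symmetric functions of \cite[Chapter~VI]{Mac95}. The skew functions are defined by
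\[
 P_\mu(y,z;q,t)=\sum_\kappa P_{\mu/\kappa}(y;q,t)P_\kappa(z;q,t).
\]
The integral forms are
\[
 J_\mu(q,t)=\prod_{s\in\mu}\bigl(1-q^{a(s)}t^{l(s)+1}\bigr)\,P_\mu(q,t),
\]
where $a(s)$ and $l(s)$ are the arm and leg lengths. We shall use the dual Cauchy identity \cite[VI, (5.4)]{Mac95},
\begin{equation}\label{eq:cauchy}
 \sum_\mu P_{\mu'}(x;t,q)P_\mu(y;q,t)=\prod_{i,j}(1+x_iy_j)=\sum_\nu s_{\nu'}(x)s_\nu(y).
\end{equation}

\begin{theorem}\label{thm:schur}
For all partitions $\kappa\subset\mu$ and all real $q>0$, the function $P_{\mu/\kappa}(y;q,q^2)$ is a non-negative combination of Schur functions. In particular,
\[
 \frac{\langle J_\mu(q,q^2),s_\nu\rangle}{(1-q)^{|\mu|}}\ge0
\]
for all $\mu,\nu$ and all $q>0$. At $q=1$, both statements refer to the limit.
\end{theorem}
\begin{proof}
Assume first that $0<q<1$. Define $d^\mu_{\nu\kappa}(q)$ by
\[
 s_{\nu'}(x)\,P_{\kappa'}(x;q^2,q)=\sum_\mu d^\mu_{\nu\kappa}(q)\,P_{\mu'}(x;q^2,q).
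\]
Restrict this identity to $N>|\nu|+|\kappa|+1$ variables and impose $x_1\cdots x_N=1$. Distinct partitions of the same size then give distinct dominant weights of $A_{N-1}$. Schur functions become Weyl characters, and the $P_{\mu'}(x;q^2,q)$ become the polynomials with $k=\frac12$ in base $q^2$. So $d^\mu_{\nu\kappa}(q)\ge0$ by Corollary~\ref{cor:product}.

Now apply \eqref{eq:cauchy} with $t=q^2$ to the union of two alphabets $y$ and $z$. The product factorises, and we obtain
\[
 \sum_\mu P_{\mu'}(x;q^2,q)P_\mu(y,z;q,q^2)
 =\sum_\nu s_{\nu'}(x)s_\nu(y)\sum_\kappa P_{\kappa'}(x;q^2,q)P_\kappa(z;q,q^2).
\]
Comparing the coefficients of $P_{\mu'}(x;q^2,q)P_\kappa(z;q,q^2)$ gives
\[
 P_{\mu/\kappa}(y;q,q^2)=\sum_\nu d^\mu_{\nu\kappa}(q)\,s_\nu(y).
\]
This proves the first claim for $0<q<1$.

The case $q>1$ follows from $P_\mu(q,t)=P_\mu(q^{-1},t^{-1})$ \cite[VI, (4.14)]{Mac95}. The limit at $q=1$ exists \cite[VI, \S10]{Mac95} and inherits the inequalities. For the last claim, take $\kappa$ to be empty and note that
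\[
 \frac{J_\mu(q,q^2)}{(1-q)^{|\mu|}}=\prod_{s\in\mu}\bigl(1+q+\dots+q^{a(s)+2l(s)+1}\bigr)\,P_\mu(q,q^2).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:schur} does not extend to nearby values of $t$. By the Cauchy identity and the $q$-binomial theorem, the coefficient of $s_{(1^n)}$ in $P_{(n)}(q,t)$ is
\[
 \prod_{i=0}^{n-1}\frac{q^i-t}{1-tq^i}.
\]
Let $0<q,t<1$ and suppose that $t$ is not an integer power of $q$. Then this product is negative for the first $n$ with $q^{n-1}<t$.
\end{remark}

\section{Specialisation $q\to1$}\label{sec:limit}
As $q\to1$, the $P_{\lambda,1/2}$ tend to the Heckman--Opdam polynomials of multiplicity $\frac12$ \cite{Mac00}. Up to normalisation, these are the zonal spherical functions of the compact symmetric space $G/K$ of maximal rank with root system $R$.

\begin{remark}
The limit of Theorem~\ref{thm:main} is classical. If $\sigma$ is the involution defining $K$, then $g\mapsto\chi_\nu\bigl(g\sigma(g)^{-1}\bigr)$ is a positive definite function on $G$. It is the diagonal matrix coefficient of the identity tensor in $V_\nu\otimes V_\nu$. In our notation, that tensor takes the place of both $\Omega$ and $\Omega'$, so Proposition~\ref{prop:key} has no content at $q=1$.

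For $q\ne1$, the diagonal matrix coefficient $[\Omega,\Omega]$ is in general no longer a character, as Appendix~\ref{sec:rank-one} shows. This is why the second tensor and the operator $H$ are needed.
\end{remark}

\begin{remark}
The argument of Section~\ref{sec:schur} turns the case $k=\frac12$ into the case $k=2$ by conjugating partitions, and so it is confined to type $A$. We do not know whether the $P_{\lambda,2}$ are non-negative combinations of Weyl characters for the other root systems.
\end{remark}

\appendix
\section{A Calculation in Rank One}\label{sec:rank-one}
Let $R=\{\pm\alpha\}$ and $\nu=\alpha$, and write $[n]:=(v^n-v^{-n})/(v-v^{-1})$. The module $V$ has an orthonormal basis $u_+,u_0,u_-$ of weights $\alpha,0,-\alpha$, in which the non-zero entries of $e$ and $f$ all equal $[2]^{1/2}$.

The component of weight $\alpha$ of the relation in Theorem~\ref{thm:quasiK} gives
\[
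 \Upsilon=1+\frac{v-v^{-1}}{[2]}E^2+\cdots,
\]
so that
\[
 \Omega=v\,u_+\otimes u_++u_0\otimes u_0+v\,u_-\otimes u_-+(v-v^{-1})\,u_+\otimes u_-.
\]
In particular,
\[
 [\Omega,\Omega]=v^2(e^{2\alpha}+e^{-2\alpha})+v^2-1+v^{-2},
\]
which is not a multiple of $\chi_\alpha^{[2]}$.

The trivial submodule of $V\otimes V$ is spanned by the unit vector
\[
 [3]^{-1/2}\bigl(v^{-1}u_+\otimes u_--u_0\otimes u_0+v\,u_-\otimes u_+\bigr).
\]
Hence $\|\pi_0\Omega\|^2=v^{-4}/[3]$. We have $(\nu,\nu)=2$, $\theta_\nu=v^6$ and $\theta_0=1$, so \eqref{eq:formula} gives $c_{\alpha,0}=1/[3]$.

This agrees with the explicit formula
\[
 P_{\alpha,k}=e^\alpha+e^{-\alpha}+\frac{(1+q)(1-t)}{1-qt},\qquad t=q^k.
\]
Indeed, for $q=v^4$ and $t=v^2$ it yields $\chi_\alpha-P_{\alpha,1/2}=1-(v^2+v^{-2})/[3]=1/[3]$.

\end{document}
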